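# Isoperimetry of parallelohedra: a logarithmic inequality for the 24-cell, and the least area in high dimensions up to o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaga and Song proved that the regular 24-cell has the least surface area among four-dimensional parallelohedra of given volume. We strengthen this to a logarithmic inequality. It shows that the 24-cell uniquely minimizes the $L_p$ surface area for every $p>0$, and it is the strongest true inequality in its scale of power means. We then show that the least surface area of a unit-volume parallelohedron in $\mathbb R^d$ is $2\sqrt{\pi e d}-\Theta(\log d/\sqrt d)$. The same formula holds for Kelvin's problem, in which the cells need not be convex or congruent. The best previous result for parallelohedra, also due to Novaga and Song, had an additive error $O(1)$.

## 1. Introduction

A *parallelohedron* is a convex polytope that tiles $\mathbb R^d$ by translations. It is centrally symmetric, and we place its centre at the origin. Write $|E|$ for volume, $\operatorname{Per}(E)$ for perimeter (surface area), and
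$$\mathcal I(E)=\operatorname{Per}(E)/|E|^{(d-1)/d}.$$
The ball of volume one has radius $R=R_d$ and perimeter $b_d=d/R$. Let $\mathsf P_d$ and $\mathsf V_d$ be the infima of $\mathcal I$ over parallelohedra and over lattice Voronoi cells, respectively.

### Previous results

The optimal parallelohedron is the regular hexagon for $d=2$. For $d=3$ it is the Archimedean truncated octahedron, by Hales–Song [HS] and Cesaroni–Novaga [CN]. For $d=4$, Novaga and Song [NS1] proved
$$\mathcal I(P)\ge 2^{11/4},\tag{1}$$
with equality only for the regular 24-cell. The minimizer is unknown for $d\ge5$.

In a later paper [NS2] they proved
$$\mathsf P_d/b_d=\sqrt2+O(d^{-1/2}),\qquad \mathsf V_d/b_d=\sqrt2+O(d^{-1/2}).\tag{2}$$
Since $b_d\sim\sqrt{2\pi ed}$, this determines $\mathsf P_d$ up to an additive constant. They also showed that their lower bound has an error of exact order $d^{-1/2}$, even after its smoothing parameter is optimized [NS2, §2.4].

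### New results

We improve both (1) and (2).

For a facet $F$ of $P$, let $A_F$ be its area and $h_F$ the distance of its hyperplane from the origin. The pyramid over $F$ occupies the fraction $\pi_F=A_Fh_F/(d|P|)$ of $P$. Define
$$\mathcal I_p(P)=d|P|^{1/d}\Big(\sum_F\pi_Fh_F^{-p}\Big)^{1/p}\quad(p\neq0),\qquad \mathcal I_0(P)=d|P|^{1/d}\prod_Fh_F^{-\pi_F}.$$
Then $\mathcal I_1=\mathcal I$, and $\mathcal I_p(P)$ increases with $p$. The increase is strict unless all $h_F$ are equal.

**Theorem 1.** *Every four-dimensional parallelohedron satisfies*
$$\mathcal I_0(P)\ge 2^{11/4},$$
*with equality if and only if $P$ is similar to the regular 24-cell. Consequently, for every $p>0$,*
$$\sum_FA_Fh_F^{1-p}\ \ge\ 2^{2+3p/4}\,|P|^{1-p/4},$$
*with the same equality case. For every $p<0$, the infimum of $\mathcal I_p$ over four-dimensional parallelohedra is zero.*

The sum is Lutwak's $L_p$ surface area [Lu]. The case $p=1$ is (1), and the range $0\le p<1$ is new.

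For the second result, let $Q_L=(-L/2,L/2)^d$ and define the Kelvin constant
$$\mathsf K_d=\inf\ \liminf_{L\to\infty}L^{-d}\sum_i\operatorname{Per}(E_i;Q_L).$$
The infimum is over all countable Borel partitions $(E_i)$ of $\mathbb R^d$ with $|E_i|\le1$. For a tiling by congruent bounded cells of volume one, the limit is the perimeter of a cell. Hence $\mathsf K_d\le\mathsf P_d\le\mathsf V_d$.

**Theorem 2.** *For all sufficiently large $d$,*
$$\sqrt2\,b_d\Big(1-\frac{37\log d}{d}\Big)\ \le\ \mathsf K_d\ \le\ \mathsf P_d\ \le\ \mathsf V_d\ \le\ \sqrt2\,b_d\Big(1-\frac{2}{5d}\Big).$$
*In particular, each of $\mathsf K_d,\mathsf P_d,\mathsf V_d$ equals $2\sqrt{\pi ed}-\Theta(\log d/\sqrt d)$.*

The last sentence follows from Stirling's formula, which gives
$$b_d=\sqrt{2\pi ed}\,\Big(1-\frac{\log d}{2d}+O(1/d)\Big).$$

Thus the error $O(d^{-1/2})$ in (2) becomes $O(\log d/d)$. The upper bound shows that this rate is optimal up to the logarithm. Moreover, $\mathsf V_d-\mathsf K_d\to0$, so lattice Voronoi cells solve Kelvin's problem up to a vanishing additive error.

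The main tool for Theorem 2 concerns the standard Gaussian measure $\gamma$ and the Gaussian perimeter $P_\gamma$. The divergence theorem gives $P_\gamma(\Omega)\ge|\int_\Omega x\,d\gamma|$ for a single set. We show that a partition into small sets gains a factor $\sqrt2$:
$$\sum_iP_\gamma(\Omega_i)\ \ge\ \sqrt2\sum_i\Big|\int_{\Omega_i}x\,d\gamma\Big|-C\sqrt{\max_i\gamma(\Omega_i)}.\tag{3}$$
Throughout, $C,C_0,C_1$ are absolute constants, and $C$ may change from line to line.

### Relation to earlier work

Theorem 1 uses the classification and two entropy estimates from [NS1], stated in §2.2. One of these estimates gives the logarithmic inequality on the two nonprincipal cones of lattices. The argument of [NS1] for the remaining, principal, cone is specific to surface area. We replace it by an identity for contractions of weighted graphs.

In Theorem 2, several devices come from [NS2]: averaging the Gaussian multi-bubble theorem of Milman and Neeman [MN] over translations, exponential clocks, and the ball-overlap bound. They do not depend on convexity in an essential way, so the main advance here is the rate. It comes from (3) and from a separate treatment of cells of very small Gaussian mass.

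Lemma 6 adapts the self-convolution method used by Nakamura–Tsuji [NT] and Mulgund [Mu] for Gaussian correlation inequalities. The upper bound combines inner parallel bodies with a theorem of Schmidt [Sc], which Ordentlich [Or] has also applied to random Voronoi cells.

We do not determine the minimizer in any dimension $d\ge5$, and the four-dimensional Kelvin problem remains open. Section 2 is independent of Sections 3–6.

## 2. Proof of Theorem 1

### 2.1. Reduction to Voronoi cells

**Lemma 3.** *Let $n_i$ be unit vectors and $c_i>0$, with $\sum c_in_in_i^{\mathsf T}=\mathrm{Id}$. For every positive-definite matrix $S$,*
$$\sum_ic_i\log\langle Sn_i,n_i\rangle\ge\log\det S.$$
*Equality holds only if every $n_i$ is an eigenvector of $S$.*

*Proof.* Strict concavity of the logarithm gives $\log\langle Sn,n\rangle\ge\langle(\log S)n,n\rangle$, with equality only for eigenvectors. Sum with the weights $c_i$. ∎

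Let $V$ be the Voronoi cell of a lattice $\Lambda\subset\mathbb R^4$. Each facet $F$ lies on the bisector of $0$ and a primitive vector $v_F\in\Lambda$, and is symmetric about $v_F/2$. Put $n_F=v_F/|v_F|$. The divergence identity $\int_{\partial V}x\,n^{\mathsf T}=|V|\,\mathrm{Id}$ gives
$$\sum_F4\pi_F\,n_Fn_F^{\mathsf T}=\mathrm{Id}.$$

An invertible linear map $A$ preserves $\pi_F$ and replaces $h_F$ by $h_F/|A^{-\mathsf T}n_F|$. Lemma 3 with $S=(A^{\mathsf T}A)^{-1}$ therefore gives
$$\mathcal I_0(AV)\ge\mathcal I_0(V)=8e^{-\Psi(\Lambda)/8},\qquad \Psi(\Lambda):=\sum_F4\pi_F\log|v_F|^2-\log|V|^2.\tag{4}$$
The inequality is strict unless every $n_F$ is an eigenvector of $A^{\mathsf T}A$. Our goal is $\Psi(\Lambda)\le\log4$.

### 2.2. Results quoted from [NS1]

For an edge $e$ of $K_5$, let $\chi_e\in\mathbb Z^4$ be its oriented incidence vector, with one fixed vertex coordinate deleted.

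**(a)** [NS1, Lemma 2.1, Theorem 2.2, Proposition 2.4, Lemma 3.8; the classification goes back to Voronoi and Delaunay.] Every four-dimensional parallelohedron is a linear image of the Voronoi cell $V$ of a lattice $\Lambda$ of one of two kinds.

- *Principal:* $\Lambda=B\mathbb Z^4$, where $B^{\mathsf T}B=\sum_ex_e\chi_e\chi_e^{\mathsf T}$ and $x_e\ge0$. In this case $2B^{\mathsf T}V=\sum_ex_e[-\chi_e,\chi_e]$.
- *Nonprincipal:* $\Lambda=H^{1/2}D_4$, where $H$ is a positive-definite matrix in one of two explicit closed cones.

**(b)** [NS1, Theorems 3.2 and 4.6.] In the nonprincipal case,
$$\log\det H-\sum_{\pm F}\lambda_F\log\big(|v_F|^2/2\big)\ge0,$$
with equality only when $H$ is scalar. The sum is over pairs of opposite facets, and $\lambda_F=8\pi_F$. In [NS1] the left side is called $F$, and $|v_F|^2/2$ is written $\kappa_eh_e$.

Since $\sum\lambda_F=4$ and $|V|^2=4\det H$, the left side equals $\log4-\Psi(\Lambda)$.

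**(c)** [NS1, Proposition 4.1.] Give the edges of $K_4$ nonnegative weights, with some spanning tree having positive weights. Let $\mu_3$ be the law of a spanning tree chosen proportionally to the product of its weights. Let $\mu_2$ be the law of the forest obtained by deleting a uniformly chosen edge of that tree. With $\operatorname{Sh}$ denoting Shannon entropy,
$$3\operatorname{Sh}(\mu_2)-2\operatorname{Sh}(\mu_3)+2\log2-3\log3\ge\tfrac94\log\tfrac43 .$$

### 2.3. A contraction identity

Let $G$ be a connected loopless multigraph with positive edge weights $x_e$. Put $x_J=\prod_{e\in J}x_e$, and let $Z=Z(G)=\sum_Tx_T$, summed over spanning trees.

For a spanning forest $J$ with two components, let $s(J)$ be the total weight of the edges joining the components. Define
$$\Psi(G)=\frac1Z\sum_Jx_Js(J)\log s(J)-\log Z=\mathbb E\sum_{f\in T}\log s(T-f)-\log Z,\tag{5}$$
where $T$ is a random spanning tree with law $x_T/Z$. Merging parallel edges and adding their weights does not change $\Psi(G)$.

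Suppose $G$ has four vertices. Then $\mu_2(J)=x_Js(J)/(3Z)$, and
$$3\,\mathbb E_{\mu_2}\log x_J=2\,\mathbb E_{\mu_3}\log x_T.$$
Hence $3\operatorname{Sh}(\mu_2)-2\operatorname{Sh}(\mu_3)=3\log3-\Psi(G)$, and (c) becomes
$$\Psi(G)\le\log4-\tfrac94\log\tfrac43\qquad\text{for every $G$ on four vertices.}\tag{6}$$

**Lemma 4.** *Let $G$ have $n+1\ge3$ vertices. Let $G/e$ be its contraction along $e$, with loops deleted. Put $r_e=Z(G/e)/Z$ and $q_e=x_er_e$. Then*
$$(n-1)\Psi(G)=\sum_eq_e\Psi(G/e)+\log Z+\sum_eq_e\log r_e.$$

*Proof.* We have $q_e=\Pr(e\in T)$, so $\sum_eq_e=n$. Conditionally on $e\in T$, the set $T-e$ is the random spanning tree of $G/e$. For $f\in T-e$, the cut determined by $f$ has the same weight in $G$ and in $G/e$. Therefore
$$q_e\Psi(G/e)=\mathbb E\Big[\mathbf 1_{e\in T}\sum_{f\in T-e}\log s(T-f)\Big]-q_e\log(Zr_e).$$
Sum over $e$. Each $f\in T$ is counted $n-1$ times, so
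$$\sum_eq_e\Psi(G/e)=(n-1)\big(\Psi(G)+\log Z\big)-n\log Z-\sum_eq_e\log r_e.\qquad∎$$

**Proposition 5.** *Every principal lattice satisfies $\Psi(\Lambda)\le\frac13\log\frac{19683}{320}<\log4$.*

*Proof.* Let $Q=B^{\mathsf T}B$, and let $G\subset K_5$ consist of the edges with $x_e>0$. The matrix-tree theorem gives $|V|^2=\det Q=Z$.

We first check that $\Psi(\Lambda)=\Psi(G)$. The zonotope $2B^{\mathsf T}V$ has volume $16Z$. Its facets are parallel to the hyperplanes spanned by $\{\chi_e:e\in J\}$, where $J$ is a two-component spanning forest of $G$.

Fix such a $J$. Let $z\in\mathbb Z^4$ be the indicator of the component that avoids the deleted vertex. Then $z\cdot\chi_e=\pm1$ on edges joining the components, and $z\cdot\chi_e=0$ on all other edges. The corresponding facet vectors of $V$ are thus $\pm Bz$, of squared length $z^{\mathsf T}Qz=s(J)$.

The corresponding facet of the zonotope is at distance $s(J)/|z|$ from the origin. Spanning trees have determinant $\pm1$, so the vectors of $J$ span a parallelepiped of three-dimensional volume $|z|$. The facet therefore has area $8|z|\sum_{J'}x_{J'}$, where $J'$ ranges over the forests inducing the same vertex partition as $J$. It follows that
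$$8\pi_F=\frac{s(J)}Z\sum_{J'}x_{J'}.$$
Comparing (4) with (5) gives $\Psi(\Lambda)=\Psi(G)$.

Next, $r_e=\partial_{x_e}\log Z=\chi_e^{\mathsf T}Q^{-1}\chi_e$. The unit vectors $n_e=Q^{-1/2}\chi_e/\sqrt{r_e}$ therefore satisfy $\sum_eq_en_en_e^{\mathsf T}=\mathrm{Id}$.

Let $Q_0=5\,\mathrm{Id}-\mathbf 1\mathbf 1^{\mathsf T}$. Then $\det Q_0=125$, and $\chi_e^{\mathsf T}Q_0^{-1}\chi_e=2/5$ for every $e$. Lemma 3 with $S=Q^{1/2}Q_0^{-1}Q^{1/2}$ gives
$$\log Z+\sum_eq_e\log r_e\le\log125+4\log\tfrac25=\log\tfrac{16}5.$$
By Lemma 4 and (6),
$$3\Psi(G)\le4\log4-9\log\tfrac43+\log\tfrac{16}5=\log\tfrac{19683}{320}.$$
This is less than $\log64$, because $19683<20480$. ∎

### 2.4. Conclusion

By (a), (b), Proposition 5 and (4), we have $\mathcal I_0(P)\ge8\cdot4^{-1/8}=2^{11/4}$.

Equality forces $P=AV$, where $V$ is the Voronoi cell of $D_4$ and every root of $D_4$ is an eigenvector of $A^{\mathsf T}A$. Nonorthogonal roots then have the same eigenvalue. The root system is irreducible, so $A^{\mathsf T}A$ is scalar. Hence $P$ is similar to the regular 24-cell.

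Conversely, that cell has $|V|=2$ and $h_F=1/\sqrt2$ for all $F$. So $\mathcal I_p(V)=2^{11/4}$ for every $p$.

The statement for $p>0$ follows from $\mathcal I_p\ge\mathcal I_0$. For $p<0$, take the box with half-sides $t,t^{-1},1,1$. It has volume $16$ and all $\pi_F=1/8$, so $\mathcal I_p\to0$ as $t\to\infty$. ∎

## 3. A comparison for Gaussian maxima

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put $\bar\Phi=1-\Phi$ and $\rho=\varphi/\Phi$. In this section, $X=(X_1,\dots,X_q)$ is a centred Gaussian vector with unit variances and arbitrary correlations. The variables $\xi_1,\dots,\xi_q$ are independent standard normals.

The Khatri–Šidák inequality [Kh, Ši] states that
$$\Pr(|X_i|\le t_i\ \forall i)\ge\prod_i\Pr(|X_i|\le t_i).$$
Integrating over level sets gives
$$\mathbb E\prod_ih_i(X_i)\ge\prod_i\mathbb Eh_i(X_i)\tag{7}$$
for bounded, even, log-concave functions $h_i$. We need a one-sided version.

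**Lemma 6.** *For all real $s_1,\dots,s_q$,*
$$\Pr\big(X_i\le s_i+\rho(s_i)\ \forall i\big)\ge\prod_i\Phi(s_i).$$

*Proof.* For a log-concave function $f:\mathbb R\to[0,1]$, define
$$Df(u)=\int f\Big(\frac{u+v}{\sqrt2}\Big)f\Big(\frac{u-v}{\sqrt2}\Big)\varphi(v)\,dv.$$
By Prékopa's theorem, $Df$ is again log-concave with values in $[0,1]$.

Let $X'$ be an independent copy of $X$. Then $U=(X+X')/\sqrt2$ and $U'=(X-X')/\sqrt2$ are also independent copies of $X$. For fixed $u$, the product $f(\frac{u+v}{\sqrt2})f(\frac{u-v}{\sqrt2})$ is even and log-concave in $v$. Applying (7) to $U'$, conditionally on $U$, gives
$$\Big(\mathbb E\prod_if_i(X_i)\Big)^2=\mathbb E\prod_if_i(X_i)f_i(X_i')\ge\mathbb E\prod_iDf_i(X_i).$$
Iterating, with $N=2^n$,
$$\Big(\mathbb E\prod_if_i(X_i)\Big)^N\ge\mathbb E\prod_iD^nf_i(X_i).\tag{8}$$

Now let $b=\rho(s)$ and $f=\mathbf 1_{(-\infty,s+b]}$. We can write $f(x)\varphi(x)=ce^{-bx}g(x)$, where
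$$c=e^{b^2/2}\Phi(s)\ge\Phi(s),\qquad g(x)=\frac{\varphi(x-b)\mathbf 1_{x\le s+b}}{\Phi(s)}.$$
The function $g$ is a bounded probability density with finite variance. Its mean is $b-\rho(s)=0$.

Let $g_N$ be the density of $N^{-1/2}$ times a sum of $N$ independent samples from $g$. Since $\varphi(u)\varphi(v)=\varphi(\frac{u+v}{\sqrt2})\varphi(\frac{u-v}{\sqrt2})$, induction gives
$$D^nf(u)\,\varphi(u)=c^Ne^{-b\sqrt N u}g_N(u).$$
By the local central limit theorem for bounded densities [Fe, §XV.5], $g_N$ converges uniformly to a centred normal density. So there is an $\alpha>0$ such that, for all large $n$,
$$D^nf(u)\ge\alpha\,\Phi(s)^Ne^{-b\sqrt N}\qquad(|u|\le1).$$

Use this for each $s_i$ in (8). We obtain
$$\Pr\big(X_i\le s_i+\rho(s_i)\ \forall i\big)^N\ge\Pr(|X_i|\le1\ \forall i)\prod_i\alpha_i\Phi(s_i)^Ne^{-\rho(s_i)\sqrt N}.$$
The probability on the right is positive. Take $N$th roots and let $n\to\infty$. ∎

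**Lemma 7.** *For all real $t_1,\dots,t_q$,*
$$\Pr(X_i\le t_i\ \forall i)\ge\Big(1-C_0\sum_i\bar\Phi(t_i)^{3/2}\Big)\prod_i\Phi(t_i).$$

*Proof.* Take $C_0\ge\bar\Phi(1)^{-3/2}$. The claim is then trivial if some $t_i\le1$.

Let $t>1$. Since $\rho(0)<1$, there is an $s\in[0,t]$ with $s+\rho(s)=t$. Then
$$0\le1-\frac{\Phi(s)}{\Phi(t)}\le2\rho(s)\varphi(s)\le4\varphi(s)^2.$$
The ratio $\varphi(s)/\varphi(t)=e^{s\rho(s)+\rho(s)^2/2}$ is bounded for $s\ge0$. Also $\varphi(t)^2\le C\bar\Phi(t)^{3/2}$, because $\bar\Phi(t)\ge\varphi(t)/(2t)$. Hence $1-\Phi(s)/\Phi(t)\le C_0\bar\Phi(t)^{3/2}$ for a suitable $C_0$.

Now apply Lemma 6 and the inequality $\prod(1-y_i)\ge1-\sum y_i$ for $y_i\in[0,1]$. ∎

**Proposition 8.** *Let $a\in\mathbb R^q$. Let $p_i$ be the probability that the index $i$ maximizes $\xi_i-a_i$, and put $\delta=\max_ip_i$. Then*
$$\mathbb E\max_i(X_i-a_i)\le\mathbb E\max_i(\xi_i-a_i)+C_1\sqrt\delta.$$

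*Proof.* Let $F(t)=\prod_i\Phi(t+a_i)$ be the distribution function of $Y=\max_i(\xi_i-a_i)$. Let $F_X$ be that of $\max_i(X_i-a_i)$. For every $i$ and $t$,
$$\delta\ge p_i\ge\Pr(\xi_i-a_i>t,\ \xi_j-a_j\le t\ \forall j\ne i)\ge\bar\Phi(t+a_i)F(t).$$
Moreover, $\sum_i\bar\Phi(t+a_i)\le\log(1/F(t))$. Lemma 7 therefore gives
$$F-F_X\le C_0\sqrt{\delta F}\,\log(1/F)\le2C_0\sqrt\delta\,\min(F,1-F)^{1/4}.$$
The last step uses $F^{1/4}\log(1/F)\le4/e$ when $F\le\frac12$, and $\log(1/F)\le2(1-F)$ when $F\ge\frac12$.

The variable $Y$ is a 1-Lipschitz function of $\xi$. Gaussian concentration gives
$$\min(F(t),1-F(t))\le e^{-(t-\mathbb EY)^2/2}.$$
The difference of the two expectations is $\int(F-F_X)\,dt$, which is thus at most $2C_0\sqrt{8\pi\delta}$. ∎

## 4. Perimeter and moments of Gaussian partitions

We use the following result.

**Gaussian multi-bubble theorem** [MN, Theorem 1.1]. *Let $2\le q\le n+1$. Among partitions of $\mathbb R^n$ into $q$ cells of prescribed positive Gaussian measures, $\sum_iP_\gamma(\Omega_i)$ is minimized by the Voronoi cells of $q$ equidistant points that realize those measures.*

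For real $k\ge1$, let $m(k)$ be the mean of the law with distribution function $\Phi^k$. For integer $k$, this is the expected maximum of $k$ independent standard normals. The function $m$ is increasing, with $m(1)=0$ and $m(k)\sim\sqrt{2\log k}$.

The next proposition is (3) with an extra term for cells of very small measure. Letting $\tau\to0$ gives (3) itself.

**Proposition 9.** *Let $(\Omega_i)$ be a countable Borel partition of $\mathbb R^d$, and put $p_i=\gamma(\Omega_i)$. Let $0<\tau<1$, $k\ge1$ and $p_*=\sum_{p_i\le\tau}p_i$. Then*
$$\frac1{\sqrt2}\sum_iP_\gamma(\Omega_i)\ \ge\ \sum_{p_i>\tau}\Big|\int_{\Omega_i}x\,d\gamma\Big|+m(k)\,(p_*-k\tau)_+-C_1\sqrt{\max_ip_i}.$$

*Proof.* Discard the null cells. If infinitely many remain, merge all but finitely many into one cell of measure at most $\min(\tau,\max_ip_i)$. This leaves the right side unchanged and does not increase the left side. So we may assume that there are $q<\infty$ cells, all of positive measure. The case $q=1$ is trivial, so let $q\ge2$.

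*Step 1: the model partition.* Consider
$$a\mapsto\mathbb E\max_i(\xi_i-a_i)+\sum_ip_ia_i.$$
This function is $C^1$ and is unchanged when a constant is added to all $a_i$. It is at least $\sum_ip_i(a_i-\min_ja_j)$. It therefore attains its minimum $M$ at some $a$.

The gradient vanishes at $a$. This says that
$$\Sigma_i=\{z\in\mathbb R^q:z_i-a_i\ge z_j-a_j\ \forall j\}$$
has Gaussian measure $p_i$. Hence $M=\sum_i\int_{\Sigma_i}z_i\,d\gamma$.

The inner unit normals of $\Sigma_i$ are $(e_i-e_j)/\sqrt2$. Integration by parts gives $\int_{\Sigma_i}z_i\,d\gamma=P_\gamma(\Sigma_i)/\sqrt2$.

The sets $\mathbb R^d\times\Sigma_i$ are the Voronoi cells of the equidistant points $(0,a+e_i)\in\mathbb R^{d+q}$. Compare them with the sets $\Omega_i\times\mathbb R^q$. The multi-bubble theorem gives
$$\frac1{\sqrt2}\sum_iP_\gamma(\Omega_i)\ge M.\tag{9}$$

*Step 2: a coupling.* Let $W$ be a standard Gaussian vector in $\mathbb R^d$. Call an index $i$ *large* if $p_i>\tau$, and *small* otherwise.

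For large $i$, put $X_i=\langle W,\theta_i\rangle$, where $\theta_i$ is a unit vector in the direction of $\int_{\Omega_i}x\,d\gamma$. If this integral is zero, choose any unit vector. For small $i$, let the $X_i$ be independent standard normals, independent of $W$.

If there are small indices, put $w_i=p_i/p_*$ for these indices. The variables $-\log\Phi(X_i)/w_i$ are independent exponentials with rates $w_i$. Let $J$ be the index of the least of them. Then $\Pr(J=i)=w_i$, and the least value is a rate-one exponential independent of $J$.

Given $J=i$, the variable $X_i$ therefore has distribution function $\Phi^{1/w_i}$. Thus
$$\mathbb EX_J=\sum_{i\text{ small}} w_i\,m(1/w_i)\ge0.$$
If $p_*\ge k\tau$, then every $1/w_i\ge k$, and so $\mathbb EX_J\ge m(k)$.

Define $I=i$ when $W$ lies in a large cell $\Omega_i$, and $I=J$ when $W$ lies in a small cell. Then $\Pr(I=i)=p_i$ for all $i$, and
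$$\mathbb EX_I\ge\sum_{p_i>\tau}\Big|\int_{\Omega_i}x\,d\gamma\Big|+m(k)(p_*-k\tau)_+.\tag{10}$$

*Step 3: comparison.* By Proposition 8,
$$\mathbb EX_I\le\mathbb E\max_i(X_i-a_i)+\sum_ip_ia_i\le M+C_1\sqrt{\max_ip_i}.$$
Combine this with (9) and (10). ∎

## 5. The lower bound in Theorem 2

Every requirement below that $d$ be large is independent of the partition and of $L$.

**Step 1: reduction to a periodic partition.** Take a partition of $\mathbb R^d$ into cells of volume at most one. Fix $L$, and assume that the total perimeter inside $Q=Q_L$ is finite.

Intersect the cells with $Q$. Merge all but finitely many of the pieces into one set of volume at most one. This gives a finite partition $E_1,\dots,E_N$ of $Q$ with $|E_i|\le1$. Put
$$S=L^{-d}\sum_i\operatorname{Per}(E_i).$$
Merging does not increase perimeter, and the boundary of $Q$ contributes $2dL^{d-1}$. So $S$ exceeds the original perimeter density in $Q$ by at most $2d/L$. It suffices to prove
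$$S\ge\sqrt2\,b_d\Big(1-\frac{37\log d}d\Big).$$
The sets $E_i+z$, with $z\in L\mathbb Z^d$, partition $\mathbb R^d$ up to a null set.

**Step 2: smoothing.** Set
$$\kappa=4\sqrt{\log d},\qquad \sigma=\kappa/b_d,\qquad k=d^{33}.$$
Since $m(k)\sim\sqrt{66\log d}$, we have $m(k)\ge2\kappa$ for large $d$.

Let $g_\sigma$ be the density of $\sigma W$, where $W$ is a standard Gaussian vector in $\mathbb R^d$. Put $u_i=\mathbf 1_{E_i}*g_\sigma$. We write
$$\langle f(u)\rangle=L^{-d}\sum_i\int_{\mathbb R^d}f(u_i),$$
and similarly for expressions involving $\nabla u$. In particular, $\langle u\rangle=1$.

We claim that, for large $d$,
$$\langle u^2\rangle\le2d^{-4}.\tag{11}$$
Let $B$ be the centred ball of volume $|E_i|$, and let $r\le R$ be its radius. The Riesz rearrangement inequality gives
$$\int u_i^2=\iint_{E_i\times E_i}g_{\sqrt2\sigma}(x-y)\,dx\,dy\le\mathbb E\,\big|B\cap(B+\sqrt2\sigma W)\big|.$$
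The set $B\cap(B+w)$ lies in a ball of squared radius $(r^2-|w|^2/4)_+$. Its volume is therefore at most $|E_i|\,e^{-d|w|^2/(8R^2)}$. Since $\sigma=\kappa R/d$,
$$\int u_i^2\le|E_i|\,\mathbb Ee^{-\kappa^2|W|^2/(4d)}=|E_i|\Big(1+\frac{8\log d}d\Big)^{-d/2}.$$
The last factor is $(1+o(1))d^{-4}$, which proves (11).

**Step 3: averaging Proposition 9.** For $y\in Q$, consider the partition into the sets $\Omega_{i,z}=(E_i+z-y)/\sigma$. A change of variables gives
$$\gamma(\Omega_{i,z})=u_i(y-z),\qquad \int_{\Omega_{i,z}}x\,d\gamma=\sigma\nabla u_i(y-z),$$
and, with $\partial^*$ denoting the reduced boundary,
$$P_\gamma(\Omega_{i,z})=\sigma\int_{\partial^*E_i}g_\sigma(x+z-y)\,d\mathcal H^{d-1}(x).$$

Apply Proposition 9 and average over $y\in Q$. The sum over $z$ turns each integral over $Q$ into an integral over $\mathbb R^d$.

For the error term, use $\sqrt{\max p_j}\le(\sum p_j^2)^{1/4}$. By Jensen's inequality and (11), the average of this quantity is at most $\langle u^2\rangle^{1/4}\le2/d$.

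Put $T(\tau)=\langle u\mathbf 1_{u\le\tau}\rangle$. For every $\tau\in(0,1)$ we obtain
$$\frac{\sigma S}{\sqrt2}\ge\sigma\big\langle|\nabla u|\mathbf 1_{u>\tau}\big\rangle+2\kappa\big(T(\tau)-k\tau\big)-\frac{2C_1}d.\tag{12}$$

**Step 4: the gradient term.** For $t\ge\tau$, we have $|\{u_i>t\}|\le1/\tau$, because $\int u_i\le1$. The coarea formula and the Euclidean isoperimetric inequality give
$$\int_{\{u_i>\tau\}}|\nabla u_i|\ge b_d\int_\tau^1|\{u_i>t\}|^{1-1/d}\,dt\ge b_d\,\tau^{1/d}\int(u_i-\tau)_+.$$

Put $A(\tau)=\langle\min(u,\tau)\rangle$, so that $\langle(u-\tau)_+\rangle=1-A(\tau)$. Divide (12) by $\kappa=\sigma b_d\ge1$ and use $\tau^{1/d}\le1$. This gives
$$\frac S{\sqrt2\,b_d}\ge\tau^{1/d}-A(\tau)+2T(\tau)-2k\tau-\frac{2C_1}d.\tag{13}$$

**Step 5: choice of the threshold.** We claim that some $\tau\in[d^{-36},d^{-34}]$ satisfies
$$A(\tau)\le2T(\tau)+1/d.\tag{14}$$
The function $A(\tau)=\int_0^\tau\langle\mathbf 1_{u>t}\rangle\,dt$ is absolutely continuous. It satisfies $A=T+\tau A'$ almost everywhere.

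If $A\le2T$ at some point of the interval, that point satisfies (14). Otherwise $\tau A'>A/2$ almost everywhere on the interval, so $A(\tau)/\sqrt\tau$ is nondecreasing there. Then
$$A(d^{-36})\le A(d^{-34})/d\le1/d,$$
and (14) holds at the left endpoint.

Use this $\tau$ in (13). We have $k\tau\le1/d$ and $\tau^{1/d}\ge1-36\log d/d$. Hence
$$\frac S{\sqrt2\,b_d}\ge1-\frac{36\log d+3+2C_1}d\ge1-\frac{37\log d}d$$
for large $d$. ∎

## 6. The upper bound in Theorem 2

Let $\Lambda\subset\mathbb R^d$ be a Haar-random lattice of covolume one.

**Schmidt's theorem** [Sc, Theorem 4]. *Let $d\ge13$. Let $D$ be a Borel set with $D\cap(-D)=\emptyset$ and volume $v\le d-1$. Then $\Pr(\Lambda\cap D=\emptyset)=e^{-v}(1-\mathcal R)$, where*
$$|\mathcal R|<6(3/4)^{d/2}e^{4v}+(v/d)^{d-1}e^{v+d}.$$

It follows that, for large $d$, every Borel set $D\subset\mathbb R^d\setminus\{0\}$ with $|D|\le5\log d$ satisfies
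$$\Pr(\Lambda\cap D=\emptyset)\ge e^{-|D|}-d^{-5}.\tag{15}$$
To see this, apply the theorem to the lexicographically positive part of $D\cup(-D)$. That set has volume at most $|D|$, and $\Lambda$ misses it exactly when $\Lambda$ misses $D$.

**Step 1: inner parallel bodies.** Let $V$ be the Voronoi cell of $\Lambda$. Set $\zeta=d^{-2}$ and $\varepsilon=\zeta/b_d$. Let $V_\varepsilon$ be the set of centres of closed balls of radius $\varepsilon$ contained in $V$.

Suppose $V_\varepsilon$ is nonempty. Its support function at the normal of a facet $F$ is at most $h_F-\varepsilon$. Since $|V|=1$, Minkowski's first inequality for mixed volumes gives
$$|V_\varepsilon|^{1/d}\le\frac1d\sum_FA_F(h_F-\varepsilon)=1-\frac{\varepsilon\operatorname{Per}(V)}d.$$
Hence, in all cases,
$$|V_\varepsilon|\le e^{-\varepsilon\operatorname{Per}(V)}.\tag{16}$$

A point $x$ lies in $V_\varepsilon$ exactly when $x\cdot v+\varepsilon|v|\le|v|^2/2$ for all $v\in\Lambda$. Equivalently, $\Lambda$ misses the set
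$$D_x=\{r\omega:\ |\omega|=1,\ 0<r<2(x\cdot\omega+\varepsilon)\}.$$

**Step 2: the volume of $D_x$.** Let $\theta$ be the first coordinate of a uniform random unit vector, and put
$$f(\eta)=2^d\,\mathbb E(\theta+\eta)_+^d,\qquad y=(|x|/R)^d.$$
Polar coordinates give $|D_x|=y\,f(\varepsilon/|x|)$.

With $\varepsilon$ replaced by $0$, the set $D_x$ is a ball of radius $|x|$. So $f(0)=1$. The moment recursion $\mathbb E|\theta|^{j+2}=\frac{j+1}{j+d}\mathbb E|\theta|^j$, at $j=d-2$, then gives $2^d\,\mathbb E\theta_+^{d-2}=2$. By the Cauchy–Schwarz inequality,
$$f'(0)=d\,2^d\,\mathbb E\theta_+^{d-1}\le\sqrt2\,d.$$

For $0\le\eta\le1/d\le1/4$, considering $\theta\le\frac14$ and $\theta>\frac14$ separately gives
$$(\theta+\eta)_+\le\max\{\tfrac12,(1+4/d)\theta_+\}.$$
Therefore
$$f''(\eta)\le d^2\,2^d\,\mathbb E(\theta+\eta)_+^{d-2}\le(4+2e^4)d^2.$$

Suppose that $2^{-d}\le y\le4\log d$. Then $d\varepsilon/|x|=\zeta y^{-1/d}\le2\zeta$. For large $d$, Taylor's formula gives
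$$|D_x|\le y+\sqrt2\,\zeta y^{1-1/d}+C\zeta^2y\le5\log d.\tag{17}$$

**Step 3: averaging.** The map $x\mapsto y$ sends Lebesgue measure on $\mathbb R^d$ to Lebesgue measure on $[0,\infty)$. By Fubini's theorem, (15) and (17),
$$\begin{aligned}\mathbb E|V_\varepsilon|&\ge\int_{2^{-d}}^{4\log d}\Big[e^{-y}\big(1-\sqrt2\,\zeta y^{1-1/d}-C\zeta^2y\big)-d^{-5}\Big]dy\\&\ge1-\sqrt2\,\Gamma(2-1/d)\,\zeta-C\zeta^2.\end{aligned}$$
Some lattice has $|V_\varepsilon|$ at least this large. For that lattice, (16) gives
$$\varepsilon\operatorname{Per}(V)\le\sqrt2\,\Gamma(2-1/d)\,\zeta+C\zeta^2.$$
Divide by $\varepsilon=\zeta/b_d$. With $\gamma_{\rm E}$ denoting Euler's constant, we have $\Gamma'(2)=1-\gamma_{\rm E}$, so
$$\mathsf V_d\le\sqrt2\,b_d\big(\Gamma(2-1/d)+Cd^{-2}\big)=\sqrt2\,b_d\Big(1-\frac{1-\gamma_{\rm E}}d+O(d^{-2})\Big).$$
Since $1-\gamma_{\rm E}>2/5$, this completes the proof of Theorem 2. ∎
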